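\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\textdef}[1]{\textit{\textbf{#1}}}
\newcommand{\Cat}{\mathcal{A}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\seg}{\mathsf{seg}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pers}{\mathrel{\uparrow\uparrow}}

\title[A short proof of the Jordan--H\"older theorem in arbitrary cardinality]{A short proof of the Jordan--H\"older theorem for composition series of arbitrary cardinality}
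\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06C05, 18E10.}

\begin{document}

\begin{abstract}
Hanson and Rock proved a Jordan--H\"older theorem for chains of any cardinality and order type in a complete modular lattice which is meet- and join-continuous. We give a short and self-contained proof of their theorem, including the uniqueness of the bijection and the version for abelian categories. The proof projects one chain onto each prime segment of the other. Continuity makes the projection jump exactly once, and a symmetric inequality shows that the jumps define a bijection. No refinement theorem, butterfly lemma, or induction is used. We conclude by observing that, for weakly atomic lattices, the continuity hypotheses are also necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Jordan--H\"older Theorem says that the simple factors of an object of finite length do not depend on the composition series used to compute them. Its lattice-theoretic form is more precise. Gr\"atzer and Nation \cite{GN} showed that the steps of two maximal chains in a semimodular lattice of finite length can be matched by going up and then down along perspectivities, and Cz\'edli and Schmidt \cite{CS} showed that there is only one such matching. For infinite series, Birkhoff \cite{Birkhoff} obtained a Jordan--H\"older theorem in the well-ordered case. Some hypothesis is needed, as one sees by comparing the subgroups $2^n\Z$ and $3^n\Z$ of $\Z$.

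In \cite{HR}, Hanson and Rock removed all conditions on the cardinality and order type of the series. They assume instead that the ambient modular lattice satisfies analogs of Grothendieck's axioms (AB5) and (AB5$^*$), and they call such a lattice weakly Jordan--H\"older--Schreier. In this paper, we give a direct proof of their main theorem.

\subsection{Motivation}

The proof in \cite[Section~4.2]{HR} goes through a version of Schreier's refinement theorem. Each of two chains is inserted into the gaps of the other, producing two ``conflations''. One shows that these are chains and that they are closed under suprema and infima. One then represents each of their elements by a lexicographically minimal pair, computes predecessors in terms of these pairs, and matches the gaps using a lattice version of the butterfly lemma. Finally, composition series are shown to be maximal chains, so that they are equal to their conflations. This is the only proof we know of in this generality.

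Since a composition series cannot be refined, it is natural to try to avoid constructing refinements at all. Fix one step $\S = [s_0,s_1]$ of the first series. The map $z \mapsto s_0 \vee (z \wedge s_1)$ takes only two values along the second series, and the two axioms force it to pass from $s_0$ to $s_1$ across a single step $\T = [t_0,t_1]$. This step is characterized by
\[ s_1 \wedge t_1 \not\leq s_0 \vee t_0. \]
The condition treats $\S$ and $\T$ alike, so the same procedure leads from $\T$ back to $\S$. This gives the bijection, its uniqueness, and the perspectivities all at once.

\subsection{Organization and Main Results}

Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:proof}, we prove three short lemmas and deduce the following, which is the main theorem of \cite{HR}.

\begin{thm}[Theorem~\ref{thm:JH}]\label{thm:intro}\
\begin{enumerate}
\item Every weakly Jordan--H\"older--Schreier lattice has a prime chain. Any two of its prime chains are up-down perspective, and exactly one bijection induces the up-down perspectivity.
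\item Every weakly Jordan--H\"older--Schreier object of a well-powered abelian category has a composition series, and any two of its composition series are subfactor equivalent.
\end{enumerate}
\end{thm}

The only outside results used are Zorn's lemma and, for (2), the standard facts about subobjects listed in Section~\ref{sec:subobjects}. In Section~\ref{sec:discussion}, which is not needed for Theorem~\ref{thm:intro}, we recover the refinement theorem of \cite{HR} as a corollary and discuss the role of the two axioms.

\subsection{Related work on Jordan--H\"older theorems}

The statement of Theorem~\ref{thm:intro} and the definitions below are due to Hanson and Rock. They also use the monotonicity of the projections to prove uniqueness of the bijection, and the second isomorphism theorem to pass from (1) to (2). We do the same. What differs is the construction of the bijection, which is the long part of their argument.

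The ideas behind our construction are classical in finite length. Matching a step of one chain with the first place where the other chain reaches it gives the Jordan--H\"older permutation of Stanley \cite{Stanley} and Abels \cite{Abels}; see also \cite{CS} and Pat\'ak's short inductive proof \cite{Patak}. The inequality displayed above says that the common subquotient in Zassenhaus's butterfly lemma \cite{Zassenhaus} is nonzero. Our contribution is to observe that this inequality can replace both the butterfly lemma and the induction, after which the infinite case requires only one use of each axiom.

Well-ordered series of modules are treated by means of refinements in \cite{Sharipov}. Lattices without chain conditions were studied earlier by Vilhelm \cite{Vilhelm}. We have not compared his hypotheses with those used here, and we make no claim of priority for the remarks in Section~\ref{sec:discussion}.

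\section{Background}\label{sec:background}

In this section, we recall the terminology of \cite{HR}. Throughout the paper, $\L$ is a complete modular lattice with least element $\hat{0}$ and greatest element $\hat{1}$. All suprema and infima are taken in $\L$.

\subsection{Segments and prime chains}

For $s_0 \leq s_1$ in $\L$, the \textdef{segment} $\S = [s_0,s_1]$ is the set of $x$ with $s_0 \leq x \leq s_1$. It is \textdef{prime} if it has exactly two elements. The \textdef{projection} onto $\S$ is the order-preserving map
\[ \pi_\S: \L \to \S, \qquad \pi_\S(x) := s_0 \vee (x \wedge s_1) = (s_0 \vee x) \wedge s_1, \]
where the two expressions agree by the modular law. Segments $\S$ and $\T$ are \textdef{up-down perspective}, written $\S \pers \T$, if $\pi_\S|_\T$ and $\pi_\T|_\S$ are mutually inverse. This relation is symmetric by definition.

\begin{definition}\label{def:prime}
Let $\Delta \subseteq \L$ be a chain which contains $\hat{0}$, $\hat{1}$, and the supremum and infimum of each of its nonempty subsets. For $y \in \Delta$, put $y^- := \bigvee\{x \in \Delta \mid x < y\} \in \Delta$, and let
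\[ \seg(\Delta) := \{[y^-,y] \mid y \in \Delta,\ y^- \neq y\}. \]
\begin{enumerate}
\item We call $\Delta$ a \textdef{prime chain} if every segment in $\seg(\Delta)$ is prime.
\item Let $\Gamma$ be a second such chain. A bijection $\Phi: \seg(\Delta) \to \seg(\Gamma)$ \textdef{induces an up-down perspectivity} if $\S \pers \Phi(\S)$ for all $\S \in \seg(\Delta)$. If there is such a bijection, then $\Delta$ and $\Gamma$ are \textdef{up-down perspective}.
\end{enumerate}
\end{definition}

In \cite{HR}, the bijection is written on the top elements $y$ rather than on the segments $[y^-,y]$. The two determine each other.

\begin{definition}\label{def:JHS}
The lattice $\L$ is \textdef{weakly Jordan--H\"older--Schreier} (\textdef{weakly JHS}) if for all $x \in \L$ we have
\begin{align}
x \wedge \bigvee \Theta &= \bigvee_{z \in \Theta} (x \wedge z) && \text{for every upward directed } \Theta \subseteq \L, \tag{AB5}\\
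x \vee \bigwedge \Theta &= \bigwedge_{z \in \Theta} (x \vee z) && \text{for every downward directed } \Theta \subseteq \L. \tag{AB5$^*$}
\end{align}
\end{definition}

We will apply these identities only when $\Theta$ is a nonempty chain.

\subsection{Subobjects in abelian categories}\label{sec:subobjects}

Let $X$ be an object of a well-powered abelian category $\Cat$. We use three standard facts; see e.g.\ \cite[Chapter~IV]{Stenstrom}.
\begin{itemize}
\item The subobjects of $X$ form a modular lattice $\Sub(X)$, with join $+$ and meet $\cap$.
\item A segment $[Y_0,Y_1]$ of $\Sub(X)$ is prime if and only if $Y_1/Y_0$ is simple.
\item For $Y, U \in \Sub(X)$, there is an isomorphism $Y/(Y \cap U) \cong (Y+U)/U$.
\end{itemize}

The object $X$ is \textdef{weakly JHS} if $\Sub(X)$ is complete and weakly JHS. A \textdef{composition series} of $X$ is a chain $\Delta \subseteq \Sub(X)$ as in Definition~\ref{def:prime} whose \textdef{subfactors} $Y_1/Y_0$, for $[Y_0,Y_1] \in \seg(\Delta)$, are all simple. By the second fact, this is the same as a prime chain of $\Sub(X)$. Two composition series $\Delta$ and $\Gamma$ are \textdef{subfactor equivalent} if there is a bijection $\seg(\Delta) \to \seg(\Gamma)$ under which corresponding subfactors are isomorphic.

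\section{Prime Chains in Weakly Jordan--H\"older--Schreier Lattices}\label{sec:proof}

In this section, we prove Theorem~\ref{thm:intro}.

\subsection{The Existence of Prime Chains}

Existence is the usual application of Zorn's lemma, as in \cite[Section~3.3]{HR}.

\begin{lemma}\label{lem:exists}
Every chain in $\L$ is contained in a prime chain.
\end{lemma}

\begin{proof}
Extend the chain to a maximal chain $\Delta$. Then $\Delta$ contains every element of $\L$ which is comparable to all of its members, and in particular $\hat{0}$ and $\hat{1}$. If $\Theta \subseteq \Delta$ and $y \in \Delta$, then either $y$ is an upper bound of $\Theta$ or $y$ lies below a member of $\Theta$. So $y$ is comparable to $\bigvee \Theta$, and hence $\bigvee \Theta \in \Delta$. Dually, $\bigwedge \Theta \in \Delta$.

Now let $y \in \Delta$ and $y^- \leq x \leq y$. Each member of $\Delta$ is either $\leq y^-$ or $\geq y$, and so is comparable to $x$. Thus $x$ is itself a member of $\Delta$, which forces $x = y^-$ or $x = y$.
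\end{proof}

\subsection{Projecting onto a Prime Segment}

Our first lemma on projections shows that an up-down perspectivity between prime segments can be detected from one side.

\begin{lemma}\label{lem:symmetry}
Let $\S = [s_0,s_1]$ and $\T = [t_0,t_1]$ be prime segments of $\L$. Then $\S \pers \T$ if and only if $\pi_\S$ is nonconstant on $\T$.
\end{lemma}

\begin{proof}
The forward implication is clear. For the converse, note that $\pi_\S$ is constant on $\T$ if and only if $\pi_\S(t_1) \leq \pi_\S(t_0)$; that is, if and only if
\[ s_0 \vee (t_1 \wedge s_1) \leq (s_0 \vee t_0) \wedge s_1. \]
This says that each of $s_0$ and $t_1 \wedge s_1$ lies below each of $s_0 \vee t_0$ and $s_1$. Three of these four inequalities always hold, and the remaining one is
\[ t_1 \wedge s_1 \leq s_0 \vee t_0, \]
which is symmetric in $\S$ and $\T$. So if $\pi_\S|_\T$ is nonconstant, then $\pi_\T|_\S$ is too. A nonconstant order-preserving map between two-element chains sends bottom to bottom and top to top, so these maps are mutually inverse.
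\end{proof}

The second lemma is the only place in the proof where (AB5) and (AB5$^*$) are needed.

\begin{lemma}\label{lem:jump}
Suppose $\L$ is weakly JHS. Let $\S = [s_0,s_1]$ be a prime segment and let $\Gamma$ be a prime chain. Then $\pi_\S$ is nonconstant on exactly one segment in $\seg(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\Gamma_i := \{z \in \Gamma \mid \pi_\S(z) = s_i\}$ for $i = 0,1$. These sets partition $\Gamma$, with $\hat{0} \in \Gamma_0$ and $\hat{1} \in \Gamma_1$. Since $\pi_\S$ is order-preserving, all of $\Gamma_0$ lies below all of $\Gamma_1$. Put $t_0 := \bigvee \Gamma_0 \in \Gamma$ and $t_1 := \bigwedge \Gamma_1 \in \Gamma$. By (AB5) and (AB5$^*$),
\[ s_1 \wedge t_0 = \bigvee_{z \in \Gamma_0} (s_1 \wedge z) \leq s_0
\qquad\text{and}\qquad
s_0 \vee t_1 = \bigwedge_{z \in \Gamma_1} (s_0 \vee z) \geq s_1. \]
Hence $\pi_\S(t_0) = s_0$ and $\pi_\S(t_1) = s_1$; that is, $t_0 = \max \Gamma_0$ and $t_1 = \min \Gamma_1$. It follows that $t_1^- = t_0 \neq t_1$, so $[t_0,t_1]$ is a segment in $\seg(\Gamma)$ on which $\pi_\S$ is nonconstant. Any such segment has its bottom in $\Gamma_0$ and its top in $\Gamma_1$. It therefore contains $[t_0,t_1]$ and, being prime, is equal to it.
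\end{proof}

\subsection{The Jordan--H\"older Theorem}

The theorem now follows by combining the three lemmas.

\begin{theorem}[Theorem~\ref{thm:intro}]\label{thm:JH}\
\begin{enumerate}
\item Suppose $\L$ is weakly JHS. Then $\L$ has a prime chain. For any prime chains $\Delta$ and $\Gamma$, exactly one bijection $\seg(\Delta) \to \seg(\Gamma)$ induces an up-down perspectivity.
\item Let $X$ be a weakly JHS object of a well-powered abelian category. Then $X$ has a composition series, and any two composition series of $X$ are subfactor equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A prime chain exists by Lemma~\ref{lem:exists}. By Lemmas~\ref{lem:symmetry} and~\ref{lem:jump}, each segment in $\seg(\Delta)$ is up-down perspective to exactly one segment in $\seg(\Gamma)$, and the same is true with $\Delta$ and $\Gamma$ exchanged. Since $\pers$ is symmetric, its restriction to $\seg(\Delta) \times \seg(\Gamma)$ is the graph of a bijection. This bijection induces an up-down perspectivity, and no other one can.

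(2) Apply (1) to $\Sub(X)$. It remains to check that if $\S = [Y_0,Y_1]$ and $\T = [Z_0,Z_1]$ are up-down perspective, then $Y_1/Y_0 \cong Z_1/Z_0$. Put $U := Y_0 + Z_0$. The equation $\pi_\S(Z_0) = Y_0$ says that $Y_1 \cap U = Y_0$. The equation $\pi_\T(Y_1) = Z_1$ gives $Z_1 \leq Y_1 + Z_0$, so that $Y_1 + U = Y_1 + Z_1$. Therefore
\[ Y_1/Y_0 = Y_1/(Y_1 \cap U) \cong (Y_1 + U)/U = (Y_1 + Z_1)/(Y_0 + Z_0). \]
By symmetry, $Z_1/Z_0$ is isomorphic to the same object.
\end{proof}

\section{Examples and Discussion}\label{sec:discussion}

In this section, we record some consequences of the proof and examine its hypotheses.

\subsection{Refinements and well-ordered series}

The refinement theorem of \cite[Section~4.2]{HR}, which is there the main step toward Theorem~\ref{thm:JH}, can now be read off from it.

\begin{corollary}
If $\L$ is weakly JHS, then any two chains in $\L$ are contained in prime chains which are up-down perspective.
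\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:exists} to each chain, and then apply Theorem~\ref{thm:JH}(1).
\end{proof}

\begin{remark}
In Lemma~\ref{lem:jump}, (AB5$^*$) serves only to show that $\Gamma_1$ has a least element. This is automatic when $\Gamma$ is well-ordered. So (AB5) alone implies that any two well-ordered prime chains are up-down perspective. Since submodule lattices satisfy (AB5), this recovers the Jordan--H\"older theorem for well-ordered composition series of modules \cite[Theorem~5.2]{Sharipov}.
\end{remark}

\begin{example}
In $\Sub(\Z)$, take $\S = [2\Z,\Z]$ and $\Gamma = \{3^n\Z \mid n \geq 0\} \cup \{0\}$. Then $\pi_\S(3^n\Z) = \Z$ for all $n$, while $\pi_\S(0) = 2\Z$. Here $\Gamma_1$ has no least element, and $\S$ is matched with no segment in $\seg(\Gamma)$.
\end{example}

\subsection{Necessity of the axioms}

The behavior in the last example is typical. Recall that $\L$ is \textdef{weakly atomic} if every segment with more than one element contains a prime segment.

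\begin{proposition}\label{prop:converse}
Suppose $\L$ is weakly atomic and any two prime chains of $\L$ are up-down perspective. Then the identities \textup{(AB5)} and \textup{(AB5$^*$)} hold for every $x \in \L$ and every nonempty chain $\Theta$.
\end{proposition}

\begin{proof}
Choose a prime chain $\Gamma \supseteq \Theta$, and let $\S = [s_0,s_1]$ be any prime segment. By Lemma~\ref{lem:exists}, there is a prime chain $\Delta \supseteq \S$, and necessarily $\S \in \seg(\Delta)$. So by hypothesis there is $[t_0,t_1] \in \seg(\Gamma)$ with $\pi_\S(t_0) = s_0$ and $\pi_\S(t_1) = s_1$. Each $z \in \Theta$ satisfies $z \leq t_0$ or $z \geq t_1$, according as $\pi_\S(z)$ is $s_0$ or $s_1$.

If (AB5) fails, we may choose $\S$ so that $\bigvee_{z \in \Theta}(x \wedge z) \leq s_0 < s_1 \leq x \wedge \bigvee \Theta$. Each $z \in \Theta$ then satisfies $s_1 \wedge z \leq x \wedge z \leq s_0$, so $\pi_\S(z) = s_0$ and $z \leq t_0$. Thus $s_1 \leq \bigvee \Theta \leq t_0$, contradicting $\pi_\S(t_0) = s_0$.

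If (AB5$^*$) fails, we may choose $\S$ so that $x \vee \bigwedge \Theta \leq s_0 < s_1 \leq \bigwedge_{z \in \Theta}(x \vee z)$. Each $z \in \Theta$ then satisfies $s_0 \vee z \geq x \vee z \geq s_1$, so $\pi_\S(z) = s_1$ and $z \geq t_1$. Thus $t_1 \leq \bigwedge \Theta \leq s_0$, contradicting $\pi_\S(t_1) = s_1$.
\end{proof}

\begin{remark}
It is well known that the two identities hold for all directed sets once they hold for all chains; see \cite[Appendix~A]{HR}. Moreover, submodule lattices are weakly atomic. Indeed, if $U \subsetneq V$ are $R$-submodules and $v \in V \setminus U$, then the nonzero cyclic module $(U + Rv)/U$ has a maximal submodule. Hence a module is weakly JHS if and only if any two of its composition series are up-down perspective.
\end{remark}

\end{document}
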